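\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{enumitem,booktabs}
\usepackage[hidelinks]{hyperref}

\newcommand{\PP}{\mathsf{P}}
\newcommand{\HA}{\mathrm{H}(\forall)}
\newcommand{\ii}[2]{\overline{#1}(#2)}
\newcommand{\dm}[1]{\langle #1\rangle}
\newcommand{\cone}{\operatorname{cone}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Global completeness with sorts and nominals]{Global completeness of basic matching logic\\ with sorts and nominals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent
Chen and Ro\c{s}u proved that the Hilbert system of matching logic without
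definedness is globally complete for one sort, and that completeness is lost
when sorts or nominals are added. We prove that one further inference rule gives
\emph{global completeness for every many-sorted signature, with or without
nominals}. The rule preserves totality in each model and uses no auxiliary
symbols, labels or satisfaction operators. In particular, it yields a native
Hilbert calculus for global consequence in the hybrid logic $\HA$. For $n$ sorts
and no nominals, instances with $n-1$ premises suffice, and the case $n=1$ is the
theorem of Chen and Ro\c{s}u. With nominals, $n$ premises suffice. Both numbers
are optimal among all sound rules. The rule displays arbitrarily many names, and
this is also unavoidable: no finite set of ordinary rule schemes is complete,
already for two sorts or for $\HA$. We also determine the signatures for which
the original system is complete. With least fixpoints, we show that validity is
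$\Pi^1_2$-complete as soon as one symbol has positive arity, even in the
aconjunctive fragment.
\end{abstract}

\maketitle

%% ================================================================
\section{Introduction}\label{sec:intro}

A specification in matching logic \cite{Rosu2017} is a theory $\Gamma$, and its
models are those in which every pattern of $\Gamma$ holds at every point. A proof
system for specifications should therefore capture \emph{global} consequence,
$\Gamma\vDash\varphi$. The Hilbert system $\PP$ of \cite{CR19} does so when
$\Gamma$ contains the axioms of definedness, a symbol that lets each point inspect
the whole model. In \emph{basic} matching logic no such symbol is assumed. A point
can then inspect only the points reachable from it through the arguments of
symbols.

Chen and Ro\c{s}u \cite[Cor.~15]{CR26} recently proved that $\PP$ is nevertheless
globally complete for one sort. They also showed that it is incomplete for a
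signature with three sorts, and incomplete once nominals are added
\cite[Prop.~30, Cor.~36]{CR26}. The latter setting includes the hybrid logic
$\HA$, for which complete systems are known for \emph{local} consequence
\cite{BT98,LMS19}. Global consequence can be axiomatized by leaving the language,
through definedness, satisfaction operators or a first-order translation
\cite{CR19,LMS19}. Their first two open problems ask for a native globally
complete calculus for $\HA$ and for the boundary of completeness with several
sorts.

We remove both restrictions from the completeness theorem. We add to $\PP$ one
rule, (Relay), and prove that the resulting relation $\vdash^+$ satisfies
\[
  \Gamma\vDash\varphi\iff\Gamma\vdash^+\varphi
\]
for every signature and every theory (Theorem~\ref{thm:main}). The singleton axiom
of $\PP$ says that one point cannot see a named element both inside and outside a
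pattern. The new rule says the same of several points, which need not see each
other and which take turns choosing the named elements. Every line of a derivation
remains a pattern of the given signature, and the side condition is syntactic.

We then determine how large the rule has to be. The table gives the least number
of premises that works for all signatures of each kind.

\begin{center}\small
\begin{tabular}{@{}lccc@{}}
\toprule
\textbf{Signatures} & \textbf{Premises} & \textbf{Sufficient} & \textbf{Necessary}\\
\midrule
$n$ sorts, no nominals & $n-1$ & Theorem~\ref{thm:nminus} & Theorem~\ref{thm:premises}(i)\\
$n$ sorts, with nominals & $n$ & Theorem~\ref{thm:main} & Theorem~\ref{thm:premises}(ii)\\
\bottomrule
\end{tabular}
\end{center}

\noindent
A sound rule without premises adds nothing to $\PP$, so the first row at $n=1$ is
the theorem of \cite{CR26}. The lower bounds apply to arbitrary sound rules, even
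non-effective ones.

One would prefer finitely many ordinary rule schemes to a rule with quantifier
prefixes of unbounded length. We prove that this is impossible, already for two
sorts and for $\HA$ (Theorem~\ref{thm:width}). We also list exactly the signatures
for which $\PP$ needs no supplement (Theorem~\ref{thm:boundary}), and refute the
reachability criterion suggested in \cite{CR26} (Remark~\ref{rem:candidate}).

The other half of \cite{CR26} shows that, with least fixpoints, validity over one
unary and two binary symbols is not recursively enumerable. It leaves open smaller
signatures, applicative matching logic and the aconjunctive fragment.
Theorem~\ref{thm:mu} settles these cases and gives the exact complexity.

Section~\ref{sec:system} fixes the logic and the results we assume.
Section~\ref{sec:rule} introduces the rule, and Section~\ref{sec:complete} proves
it complete. Section~\ref{sec:cover} saves one premise in the absence of nominals.
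Section~\ref{sec:limits} contains the lower bounds, Section~\ref{sec:mu} treats
fixpoints, and Section~\ref{sec:conclusions} records what remains open.

%% ================================================================
\section{The system}\label{sec:system}

\subsection*{Syntax}
A \emph{signature} consists of a nonempty set of sorts, a set of symbols
$\sigma:s_1\cdots s_n\to s$, and a possibly empty set of sorted \emph{nominals}.
These sets may be infinite. Symbols with $n=0$ are \emph{constants}. Each sort has
a countably infinite set of variables. A \emph{name} is a variable or a nominal.
With $a$ ranging over names, the patterns are
\[
  \varphi::=a\mid\sigma(\varphi_1,\ldots,\varphi_n)\mid\varphi_1\to\varphi_2
  \mid\bot_s\mid\exists x.\,\varphi .
\]
An implication has the common sort of its two sides, and $\exists x.\,\varphi$ has
the sort of $\varphi$, whatever the sort of $x$. The other connectives are the
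usual abbreviations. Substitution renames bound variables to avoid capture. The
logic $\HA$ is the case of one sort, one unary symbol $\Diamond$, and countably
infinite sets of constants and nominals.

\subsection*{Models and denotations}
A model $M$ is the disjoint union of nonempty carriers $M_s$. It interprets
$\sigma:s_1\cdots s_n\to s$ by a map
$\sigma_M:M_{s_1}\times\cdots\times M_{s_n}\to\mathcal P(M_s)$, and each nominal by
a point of its sort. A valuation $\rho$ sends variables to points of their sorts.
We extend it to nominals by their interpretations. A pattern of sort $s$ denotes a
subset of $M_s$:
\begin{gather*}
  \ii\rho a=\{\rho(a)\},\qquad \ii\rho{\bot_s}=\varnothing,\qquad
  \ii\rho{\varphi\to\psi}=(M_s\setminus\ii\rho\varphi)\cup\ii\rho\psi,\\
  \ii\rho{\sigma(\varphi_1,\ldots,\varphi_n)}
   =\bigcup_{v_l\in\ii\rho{\varphi_l}}\sigma_M(v_1,\ldots,v_n),\qquad
  \ii\rho{\exists x.\,\varphi}=\bigcup_v\ii{\rho[v/x]}\varphi .
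\end{gather*}
We say that $\varphi$ \emph{holds at} $u$ under $\rho$ if $u\in\ii\rho\varphi$. It
is \emph{total} in $M$ if it holds at all points of its sort under all valuations,
and \emph{valid} if it is total in every model. We write $\Gamma\vDash\varphi$ if
$\varphi$ is total in every model in which all members of $\Gamma$ are total. The
\emph{type} of a point is the set of closed patterns that hold at it.

\subsection*{Paths and cones}
A \emph{coordinate} $e=(\sigma,l)$ is an argument position of a symbol. If
$u\in\sigma_M(v_1,\ldots,v_n)$, then $e$ leads from $u$ to $v_l$. Put
$\dm e\psi:=\sigma(\top,\ldots,\psi,\ldots,\top)$, with $\psi$ in position $l$. A
\emph{path} is a possibly empty word $p=e_1\cdots e_m$ of coordinates with matching
sorts, and $\dm p\psi:=\dm{e_1}\cdots\dm{e_m}\psi$. Thus $\dm p\psi$ holds at $u$
iff $p$ leads from $u$ to a point where $\psi$ holds.

We say that $u$ \emph{sees} $v$ if some path leads from $u$ to $v$, and write
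$\cone(u)$ for the set of such $v$. A set is \emph{backward closed} if it contains
the cone of each of its points. The point $u$ \emph{exhausts} the sort $s$ if
$M_s\subseteq\cone(u)$.

\subsection*{Proof system}
Let $\PP$ be the many-sorted, fixpoint-free Hilbert system of \cite{CR19}, as
presented in \cite[Fig.~2 and \S8]{CR26}, with the axiom
$\varphi[a/x]\to\exists x.\,\varphi$ taken for all names $a$. Its axioms are valid
patterns. Its rules are
\[
  \frac{\varphi\quad\varphi\to\psi}{\psi}\qquad
  \frac{\varphi\to\psi}{(\exists x.\,\varphi)\to\psi}\ \ (x\text{ not free in }\psi)\qquad
  \frac{\varphi\to\psi}{\sigma(\ldots,\varphi,\ldots)\to\sigma(\ldots,\psi,\ldots)}.
\]
We write $\vdash$ for derivability in $\PP$. Universal generalization is a derived
rule, and so is \emph{necessitation}, from $\psi$ to $\neg\dm p\neg\psi$
\cite[Lem.~5]{CR26}. A pattern and its universal closure are interderivable and
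are total in the same models. We may therefore take $\Gamma$ and $\varphi$ closed
when we ask whether $\varphi$ follows from $\Gamma$.

\subsection*{The inputs}
\begin{itemize}[leftmargin=2.4em]
\item[(S)] \emph{Soundness.} If $\Gamma\vdash\varphi$, then $\Gamma\vDash\varphi$
  \cite[Thm.~13]{CR19}.
\item[(W)] \emph{Weak completeness.} Every valid pattern is a theorem of $\PP$
  \cite[Thm.~16]{CR19}.
\end{itemize}
The cited results concern countable signatures without nominals, but they extend
at once. For (S), the added axioms are valid. For (W), a pattern involves only a
finite part of the signature. Replacing its nominals by fresh variables preserves
validity, and generalization followed by instantiation puts the nominals back.

Models are many-sorted first-order structures, and the denotation clauses are
first-order. We use compactness, and the fact that every structure has an
$\omega$-saturated elementary extension \cite{CK90}.

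%% ================================================================
\section{The relay rule}\label{sec:rule}

\begin{definition}[reports]\label{def:report}
A \emph{report} is a pattern $\dm p(a\wedge\theta)$, where $a$ is a name. Two
reports \emph{clash} if they have the forms $\dm p(a\wedge\theta)$ and
$\dm{p'}(a\wedge\neg\theta)$. Their sorts may differ. A \emph{matrix} is a finite
disjunction of finite conjunctions of reports, where $\bot$ and $\top$ are the
empty disjunction and conjunction. Finitely many matrices are \emph{incompatible}
if, whenever one disjunct is chosen from each, two of the reports occurring as
conjuncts of the chosen disjuncts clash.
\end{definition}

If $\dm p(a\wedge\theta)$ is nonempty under $\rho$, then
$\rho(a)\in\ii\rho\theta$. Hence incompatible matrices are never all nonempty under
one valuation.

\begin{definition}[the rule]\label{def:relay}
Let $a_1,\ldots,a_r$ be distinct names, and let $J\subseteq\{0,\ldots,r\}$ contain
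$0$. For each $i\in J$, let $B_i$ be a matrix, which for $i\ge1$ has the sort of
$a_i$. Let $Q_i$ be a quantifier prefix that binds exactly the variables among
$a_{i+1},\ldots,a_r$, in this order. The rule is
\[
  \frac{a_i\to Q_iB_i\qquad(i\in J,\ i\ge1)}{\neg\,Q_0B_0}
  \tag{Relay}
\]
provided that the $B_i$ are incompatible and that no variable is bound by $\exists$
in two of the prefixes. Premises of the same sort are conjoined into a single
premise. We write $\vdash^+$ for derivability in $\PP$ with (Relay), and $\vdash_k$
when only instances with at most $k$ premises are allowed.
\end{definition}

We call the members of $J$ \emph{parties}. Party $0$ stands at a point where the
conclusion is supposed to fail. Party $i\ge1$ enters once $a_i$ has a value, and it
stands at that value. Each variable is chosen by at most one party, and the others
must accept the choice.

\begin{lemma}[soundness]\label{lem:sound}
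If the premises of an instance of \textup{(Relay)} are total in $M$, then so is its
conclusion.
\end{lemma}

\begin{proof}
Suppose that $Q_0B_0$ holds at $u_0$ under $\rho_0$. For $j\ge i$, let $Q_i^j$ be
the part of $Q_i$ that binds the variables among $a_{j+1},\ldots,a_r$. We construct
valuations $\rho_1,\ldots,\rho_r$ and points $u_i$ such that $Q_i^jB_i$ holds at
$u_i$ under $\rho_j$ for all $i\in J$ with $i\le j$.

Suppose $\rho_{j-1}$ is given. If $a_j$ is a variable that some party $i<j$ binds by
$\exists$, change its value to a witness for that party. Otherwise put
$\rho_j:=\rho_{j-1}$. All other parties $i<j$ bind $a_j$ by $\forall$, or not at
all if it is a nominal, so the condition persists for them. If $j\in J$, put
$u_j:=\rho_j(a_j)$. The premise $a_j\to Q_jB_j$ gives the condition for party $j$.
Under $\rho_r$ all the $B_i$ are nonempty, which contradicts incompatibility.
\end{proof}

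\begin{remark}[two examples]
For a symbol $f:b\to a$, take the list $x{:}b,\ y{:}b,\ z{:}a$ and $J=\{0,3\}$. Then
\[
  \frac{z\to f(x\wedge y)}{\neg\,\exists x\exists y\forall z.\,(x\wedge\neg y)}
\]
is an instance. It derives $\forall y{:}b.\,y$ from
$\forall x\forall y.\,f(x\wedge y)$, which is the step that $\PP$ cannot make in
\cite[Prop.~30]{CR26}. For a nominal $i$, take the list $x,y$ and $J=\{0,1,2\}$.
Then
\[
  \frac{x\to\forall y.\,(i\wedge x)\qquad y\to(y\wedge x)\vee(i\wedge\neg x)}
       {\neg\,\exists x\exists y.\,(y\wedge\neg x)}
\]
is an instance, with its two premises shown unconjoined. Both follow from the
hypothesis $i$, so $\{i\}\vdash^+\forall x.\,x$. This is the consequence missed in
\cite[Cor.~36]{CR26}.
\end{remark}

%% ================================================================
\section{One relay suffices}\label{sec:complete}

\begin{theorem}[global completeness]\label{thm:main}
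For every signature, $\Gamma\vDash\varphi$ iff $\Gamma\vdash^+\varphi$. One
application of \textup{(Relay)} suffices. If the members of $\Gamma$ have at most
$k$ different sorts, that application needs at most $k$ premises.
\end{theorem}

\subsection*{Idea of the proof}
Every name whose sort is constrained by $\Gamma$ becomes a party. The party knows
that $\Gamma$ holds where it stands, and it has its own Henkin witnesses. If the
parties can choose models without contradicting one another's reports, their
models glue to a countermodel. Otherwise finitely many reports always produce a
clash. These give the matrices, and the order of the witnesses gives the prefixes.

The term model is Henkin's. Reasoners that exchange only facts about shared
objects are familiar from the Nelson--Oppen method \cite{NO79} and from
partition-based reasoning \cite{AM05}. Here the shared objects are the points that
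several parties happen to see.

\subsection*{The parties}
Soundness follows from (S) and Lemma~\ref{lem:sound}. Assume $\Gamma\vDash\varphi$.
By compactness we may take $\Gamma$ finite. After closing and conjoining,
$\Gamma=\{\gamma_s\mid s\in S'\}$, where $\gamma_s$ is closed of sort $s$, and
$\varphi$ is closed. Restrict the signature to the finitely many sorts, symbols and
nominals involved. This preserves $\Gamma\vDash\varphi$, since every model of the
smaller signature expands to the larger.

Enumerate all names without repetition as $a_1,a_2,\ldots$. Let $s_i$ be the sort of
$a_i$, let $s_0$ be the sort of $\varphi$, and put
$I:=\{0\}\cup\{i\ge1\mid s_i\in S'\}$. There are countably many pairs
$(i,\exists y.\,\theta)$ with $i\in I$ and $\theta$ of sort $s_i$. Assign distinct
indices $j$ to these pairs so that $a_j$ is a variable of the sort of $y$, and $j$
exceeds both $i$ and the index of every name in $\exists y.\,\theta$. We say that
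$i$ \emph{owns} $j$, and put
\begin{gather*}
  H_j:=(\exists y.\,\theta)\to\theta[a_j/y],\\
  \Theta_0:=\{\neg\varphi\}\cup\{H_j\mid0\text{ owns }j\},\qquad
  \Theta_i:=\{a_i,\gamma_{s_i}\}\cup\{H_j\mid i\text{ owns }j\}\quad(i\ge1).
\end{gather*}
A \emph{view} for $i\in I$ is a triple $(M,\rho,u)$ such that all of $\Theta_i$
holds at $u$ under $\rho$. Its \emph{record} is the set of reports that hold at $u$
under $\rho$.

\begin{lemma}[gluing]\label{lem:glue}
If a view $(M_i,\rho_i,u_i)$ is chosen for each $i\in I$, then the union of their
records contains two clashing reports.
\end{lemma}

\begin{proof}
Suppose not. Say that $i$ \emph{sees} the name $a$ if $\rho_i(a)\in\cone(u_i)$, and
call $a$ \emph{seen} if some $i$ sees it. For a seen $a$ and a pattern $\theta$ of
its sort, define
\[
  a\Vdash\theta\quad:\iff\quad\rho_i(a)\in\ii{\rho_i}\theta,
  \qquad\text{where $i$ sees $a$.}
\]
This does not depend on $i$. Two parties that disagreed would have reports
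$\dm p(a\wedge\theta)$ and $\dm{p'}(a\wedge\neg\theta)$ in their records. We note
two witnessing properties of a name $a$ seen by $i$.
\begin{enumerate}[label=(\alph*),leftmargin=2.2em]
\item $a\Vdash\exists y.\,\theta$ iff $a\Vdash\theta[b/y]$ for some name $b$.
\item $a\Vdash\sigma(\theta_1,\ldots,\theta_n)$ iff there are names $b_1,\ldots,b_n$
  seen by $i$ with $a\Vdash\sigma(b_1,\ldots,b_n)$ and $b_l\Vdash\theta_l$ for all
  $l$.
\end{enumerate}
The implications from right to left hold in $M_i$ directly. For (a), rename $y$ to
differ from $a$, and let $p$ lead from $u_i$ to $\rho_i(a)$. Then
$\exists y.\,\dm p(a\wedge\theta)$ holds at $u_i$, and the corresponding
$H_j\in\Theta_i$ supplies $b=a_j$. For (b), apply (a) $n$ times to
$\exists y_1\cdots\exists y_n.\,\sigma(y_1\wedge\theta_1,\ldots,y_n\wedge\theta_n)$
with fresh $y_l$.

For names of the same sort, put $a\sim b$ if $a=b$, or if $a$ is seen and
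$a\Vdash b$. If $i$ sees $a$, then $a\sim b$ iff $\rho_i(a)=\rho_i(b)$, and in that
case $i$ also sees $b$. It follows that $\sim$ is an equivalence relation, and that
equivalent names are seen by the same parties and force the same patterns.

Let $N$ have the classes $[a]$ as its points, and let both its nominals and the
valuation $\nu$ send each name to its class. Put
\[
  [a]\in\sigma_N([b_1],\ldots,[b_n])\quad:\iff\quad
  a\text{ is seen and }a\Vdash\sigma(b_1,\ldots,b_n).
\]
When the right side holds, any party that sees $a$ sees every $b_l$, so it gives
the same value to all names equivalent to $b_l$. Hence $\sigma_N$ is well defined.

We claim that $[a]\in\ii\nu\theta$ iff $a\Vdash\theta$, for every seen $a$. Argue by
induction on the size of $\theta$. For names this is the definition of $\sim$, and
the Boolean cases are immediate. For symbols use (b), noting again that the
arguments of a seen point are seen. For $\exists$ use (a), together with the fact
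that every point of $N$ is the value of a name.

A point of $N$ with sort in $S'$ is $[a_i]$ for some $i\in I$. Since
$a_i\in\Theta_i$, we have $\rho_i(a_i)=u_i$. Thus $a_i$ is seen and
$a_i\Vdash\gamma_{s_i}$. So $N$ is a model of $\Gamma$. The witness that party $0$
owns for $\exists y{:}s_0.\,y$ is a name $a$ with $\rho_0(a)=u_0$. Then
$a\Vdash\neg\varphi$, and $\varphi$ fails at $[a]$. This contradicts
$\Gamma\vDash\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first find a finite $J\subseteq I$ containing $0$, and incompatible matrices
$(B_i)_{i\in J}$, such that $B_i$ holds in every view for $i$. If some $i$ has no
view, take $J=\{0,i\}$ and $B_i=\bot$, with $B_0=\top$ if $i\ne0$.

Otherwise let $X_i\ne\varnothing$ be the set of records of views for $i$. By
first-order compactness, $X_i$ is closed in the product topology on sets of
reports. Hence $\prod_{i\in I}X_i$ is compact. Containing two given reports in two
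given coordinates, possibly equal, is an open condition. By Lemma~\ref{lem:glue},
the conditions given by clashing reports cover the product, so finitely many of
them do. Let $J$ consist of $0$ and the coordinates they involve, and let $F_i$ be
the finite set of reports they involve at coordinate $i$. Put
\[
  B_i:=\bigvee_{R\in X_i}\ \bigwedge(R\cap F_i),
\]
omitting repeated disjuncts. Then $B_i$ holds in every view for $i$. Any choice of
disjuncts extends to a point of the product, so the $B_i$ are incompatible.

By compactness, finitely many members of $\Theta_i$ already imply $B_i$ pointwise.
Choose $r\ge\max J$ that bounds the indices of all the $H_j$ needed for $i\in J$.
Let $Q_i$ bind the variables $a_j$ with $i<j\le r$, by $\exists$ if $i$ owns $j$ and
by $\forall$ otherwise. No index has two owners. Moreover,
\[
  Q_i\bigwedge\{H_j\mid j\le r,\ i\text{ owns }j\}
\]
is valid. Indeed, when an owned variable $a_j$ is reached, give it a witness for the
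antecedent of $H_j$ if there is one. This makes $H_j$ true, and the later variables
do not occur free in $H_j$.

The prefix $Q_i$ does not bind $a_i$, and $\gamma_{s_i}$ and $\varphi$ are closed.
Therefore the patterns
\[
  \gamma_{s_i}\to(a_i\to Q_iB_i)\quad(i\in J,\ i\ge1),\qquad
  \neg\varphi\to Q_0B_0
\]
are valid, and they are theorems by (W). The first family yields the premises of
(Relay) from $\Gamma$, and these have sorts in $S'$. The rule gives $\neg Q_0B_0$,
and the last pattern then gives $\varphi$.
\end{proof}

\begin{corollary}\label{cor:hybrid}
The system $\PP$ with the one-premise instances of \textup{(Relay)} is sound and
complete for global consequence in $\HA$.
\end{corollary}

%% ================================================================
\section{The partial double cover}\label{sec:cover}

\begin{theorem}\label{thm:nminus}
For a signature with $n$ sorts and no nominals, $\Gamma\vDash\varphi$ iff
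$\Gamma\vdash_{n-1}\varphi$.
\end{theorem}

For $n=1$, the permitted instances of (Relay) have no premises. Their conclusions
are valid, so $\vdash_0$ is $\vdash$ by (W), and we recover \cite[Cor.~15]{CR26}.

\subsection*{Idea of the proof}
With $n-1$ premises, Theorem~\ref{thm:main} lets us enforce the theory on all sorts
but one. In the remaining sort we discard the points that violate it. As in
\cite{CR26}, we compensate for the discarded points by taking two copies of the
rest. With several sorts, however, some points cannot be copied, because a point
that exhausts their sort would notice. We identify the two copies along the part
these points generate. The main step is to choose the omitted sort so that
something in it can still be copied.

The first lemma is a many-sorted form of \cite[Prop.~4.4]{BS95} and
\cite[Lem.~9]{CR26}. It allows nominals, which it treats as constants.

\begin{lemma}[locality]\label{lem:local}
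Let $C\subseteq M$ and $C'\subseteq M'$ be backward closed. Let $h:C\to C'$ be a
sort-preserving bijection that preserves and reflects the symbols and nominals
occurring in $\psi$. Assume that $M_s\subseteq C$ iff $M'_s\subseteq C'$, for every
sort $s$. Assume also that each free variable $x$ of $\psi$ satisfies either
\[
  \rho(x)\in C\text{ and }\rho'(x)=h(\rho(x)),\qquad\text{or}\qquad
  \rho(x)\notin C\text{ and }\rho'(x)\notin C'.
\]
Then $u\in\ii\rho\psi$ iff $h(u)\in\ii{\rho'}\psi$, for all $u\in C$.
\end{lemma}

\begin{proof}
Use induction on $\psi$. Names and Boolean connectives are immediate. For symbols,
the arguments of a point in a backward-closed set lie in that set. For $\exists x$,
match a value in $C$ with its image in $C'$, and a value outside $C$ with any value
outside $C'$, and conversely. The assumption on sorts provides these values.
\end{proof}

In particular, the type of a point is determined by the isomorphism type of its
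pointed cone and by the sorts that it exhausts.

\begin{lemma}[partial double cover]\label{lem:cover}
Suppose there are no nominals, and let $C\subseteq M$ be backward closed. Let $K$ be
the union of the cones of all points whose sort is exhausted by some point of $C$.
Assume that for every sort $s$,
\[
  M_s\subseteq C\qquad\text{or}\qquad(C\cap M_s)\setminus K\ne\varnothing .
  \tag{$*$}
\]
Then some model realizes exactly the types of the points of $C$.
\end{lemma}

\begin{proof}
The set $K$ is backward closed and contained in $C$. Form $N$ from $C\times\{0,1\}$
by identifying $(v,0)$ with $(v,1)$ for $v\in K$, and let $h_0,h_1:C\to N$ be the two
injections. Interpret each symbol by the images under $h_0$ and $h_1$ of its tuples
in $C$. The carriers of $N$ are nonempty by $(*)$. If $u\in K$, the arguments of $u$
also lie in $K$, so the two images of a tuple producing $u$ coincide. Hence each
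$h_i$ maps $\cone(u)$ isomorphically onto $\cone(h_i(u))$, for every $u\in C$.

By Lemma~\ref{lem:local}, it remains to show that $u$ and $h_i(u)$ exhaust the same
sorts. If $u$ exhausts $s$, then $M_s\subseteq K$ and $N_s=h_i(M_s)$, so $h_i(u)$
exhausts $s$. Suppose that $u$ does not exhaust $s$. If $M_s\subseteq C$, take
$v\in M_s\setminus\cone(u)$, and $h_i(v)$ lies outside $\cone(h_i(u))$. Otherwise
$(*)$ gives $v\in(C\cap M_s)\setminus K$, and $h_{1-i}(v)$ lies outside $h_i(C)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nminus}]
Let $T:=\{\psi\mid\Gamma\vdash_{n-1}\psi\}$, and suppose that the closed pattern
$\varphi$ is not in $T$. We construct a model of $\Gamma$ that refutes $\varphi$.

Call a point of any model \emph{admissible} if its type contains every closed member
of $T$ of its sort. By necessitation, the admissible points of a model form a
backward-closed set. Some admissible point refutes $\varphi$. Otherwise compactness
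gives a finite conjunction $\tau\in T$ with $\tau\to\varphi$ valid, and (W) gives
$\varphi\in T$. Call a point \emph{critical} if it is admissible and sees a point
refuting $\varphi$. Critical points exist, and being critical depends only on the
type.

Let $E(u)$ be the set of sorts $s$ for which some pattern
$\forall x{:}s.\,\bigvee_{p\in F}\dm px$, with $F$ a finite set of paths, holds at
$u$. This also depends only on the type. In an $\omega$-saturated model, $E(u)$ is
exactly the set of sorts exhausted by $u$. Indeed, if each finite set of paths from
$u$ misses a point of sort $s$, saturation gives one point missed by all paths.

Among the critical points of all models, choose $u$ as follows. If some critical
point has its own sort in its set $E$, take such a point. Otherwise take one with
$E(u)$ maximal under inclusion, which is possible because there are finitely many
sorts. Let $t$ be the sort of $u$, and let $T'$ consist of the members of $T$ whose
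sort is not $t$.

The type of $u$ is realized in a model of $T'$. If it were not, compactness would
give a pattern $\pi$ in that type with $T'\vDash\neg\pi$. The members of $T'$ have
at most $n-1$ sorts, so Theorem~\ref{thm:main} would give $\neg\pi\in T$, contrary to
admissibility. We may therefore assume that $u$ lies in an $\omega$-saturated model
$M$ of $T'$.

Let $C$ be the set of admissible points of $M$, and define $K$ as in
Lemma~\ref{lem:cover}. Condition $(*)$ holds for $s\ne t$, because $M_s\subseteq C$.
If $t\in E(u)$, it holds for $t$ as well, because
$M_t\subseteq\cone(u)\subseteq C$. Suppose $t\notin E(u)$, so that the second
alternative was used in choosing $u$. We show that $u\notin K$, which gives $(*)$
for $t$.

If $u\in K$, there are a sort $s$, a point $w\in M_s$ that sees $u$, and a point
$v\in C$ that exhausts $s$. Then $v$ sees $w$, so both are critical and
\[
  E(u)\subseteq E(w)\subseteq E(v).
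\]
By maximality the three sets are equal. Thus $s\in E(w)$, although $w$ is a critical
point of sort $s$. This contradicts the choice of $u$.

Lemma~\ref{lem:cover} now gives a model that realizes the type of $u$ and has only
admissible points. It satisfies $\Gamma$ and refutes $\varphi$.
\end{proof}

%% ================================================================
\section{What smaller rules can reach}\label{sec:limits}

An \emph{inference} consists of finitely many premises and a conclusion. It is
\emph{sound} if the conclusion is total in every model in which the premises are
total. A sound Hilbert calculus whose rules do not depend on $\Gamma$ can use only
sound inferences, as one sees by taking $\Gamma$ to be the set of premises. All our
lower bounds use the following invariant, whose first part adapts
\cite[Prop.~34]{CR26}.

\begin{lemma}[good points]\label{lem:good}
Fix a family of models and, in each, a backward-closed set of \emph{good} points. Let
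$T$ be the set of patterns that hold at all good points of their sort under all
valuations. Then $T$ is closed under derivability in $\PP$. Moreover, $T$ contains
the conclusion of a sound inference if every type of a good point is realized in
some model in which the premises are total.
\end{lemma}

\begin{proof}
The axioms are valid. The first two rules of $\PP$ act at one point, and the third
consults only its arguments, which are good when the point is. For the last
statement, the universal closure of the conclusion lies in every good type of its
sort.
\end{proof}

To prove non-derivability, we arrange that $\Gamma\subseteq T$ and
$\varphi\notin T$, and check that $T$ is closed under the added inferences.

\subsection*{The original system}

\begin{theorem}\label{thm:boundary}
Fix a signature.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item $\PP$ is globally complete iff there is one sort and there are no nominals.
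\item $\PP$ is globally complete for all satisfiable theories iff there are no
  nominals and every argument sort of every symbol equals its result sort.
\end{enumerate}
\end{theorem}

\begin{proof}
For necessity, take a model in which all symbols are empty and a chosen sort $b$ has
two points. Put $\varphi:=\forall x{:}b.\,x$, which says that $b$ has one point. In
each of the following cases, $\Gamma\vDash\varphi$ and Lemma~\ref{lem:good} gives
$\Gamma\nvdash\varphi$.
\begin{itemize}[leftmargin=1.6em]
\item If $i$ is a nominal of sort $b$, take $\Gamma=\{i\}$ and make only the value of
  $i$ good. This is the example of \cite[Cor.~36]{CR26}.
\item If a coordinate $e$ has argument sort $b$ and a different result sort, take
  $\Gamma=\{\forall x\forall y.\,\dm e(x\wedge y)\}$ and make $M_b$ good.
\item If $a\ne b$ are sorts, take $\Gamma=\{\bot_a\}$ and make $M_b$ good.
\end{itemize}
The first two theories are satisfiable.

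Sufficiency in (i) is the case $n=1$ of Theorem~\ref{thm:nminus}. For (ii), let $M'$
be a model of $\Gamma$, and suppose $\Gamma\nvdash\varphi$ with $\varphi$ closed of
sort $t$. Define admissibility as in the proof of Theorem~\ref{thm:nminus}, using
$\vdash$. Some admissible point $u$ of some model $M$ refutes $\varphi$. Replace all
sorts of $M$ other than $t$, with their symbols, by those of $M'$. Each cone stays
within one sort, so no type changes, by Lemma~\ref{lem:local}. The points taken from
$M'$ are admissible by (S). Let $C$ be the set of admissible points. If a point of
$C$ exhausts $t$, then $M_t\subseteq C$. Otherwise $K$ has no point of sort $t$, and
$u\in C\setminus K$. So Lemma~\ref{lem:cover} yields a model of $\Gamma$ that refutes
$\varphi$.
\end{proof}

\begin{remark}[reachability of sorts is not enough]\label{rem:candidate}
Open Problem~2 of \cite{CR26} suggests requiring that the sorts of $\varphi$ be
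reachable from those of $\Gamma$. Take $f:b\to a$ and $g:a\to b$, so that each sort
is reachable from the other, and put
\[
  \Gamma:=\bigl\{\forall x{:}a.\,x,\ \
  \exists y{:}b.\,\bigl(y\wedge g(f(y)\wedge\neg f(\neg y))\bigr)\bigr\}.
\]
The second pattern says that each point of sort $b$ is the only argument of some
point of sort $a$. Hence $|M_b|\le|M_a|=1$ in every model of this satisfiable
theory, and $\Gamma\vDash\forall y{:}b.\,y$. Now let $M_a=\{u\}$ and
$M_b=\{v,w\}$, with $f_M(v)=\{u\}$, $f_M(w)=\varnothing$ and $g_M(u)=\{v\}$. Making
$u$ and $v$ good shows that $\Gamma\nvdash\forall y{:}b.\,y$.
\end{remark}

\subsection*{The number of premises}

\begin{theorem}\label{thm:premises}
In each of the following cases there is a finite $n$-sorted signature for which
$\PP$, extended by all sound inferences with at most $k$ premises, fails to derive
some consequence of a finite satisfiable theory:
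\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item $n\ge2$ and $k=n-2$, without nominals;
\item $n\ge1$ and $k=n-1$, with nominals.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of \textup{(i)}]
For $n=2$ the added inferences are valid axioms, so use (W) and
Remark~\ref{rem:candidate}. Let $m:=n-1\ge2$. Take sorts $t,s_1,\ldots,s_m$ and
symbols $f_{jl}:s_l\to s_j$ and $g_j:t\to s_j$, for $1\le j,l\le m$. Put
\begin{align*}
  \mathrm{one}_{jl}&:=\forall x\forall y.\,f_{jl}(x\wedge y),\\
  \mathrm{back}_{jl}&:=\exists x.\,\bigl(x\wedge f_{jl}(f_{lj}(x)\wedge\neg f_{lj}(\neg x))\bigr),\\
  \kappa_j&:=\bigwedge_l\mathrm{back}_{jl}\ \wedge\ \bigvee_l\mathrm{one}_{jl}
             \ \wedge\ \bigvee_l\neg\mathrm{one}_{jl},\\
  \Gamma&:=\{\kappa_j\vee\forall x\forall y.\,g_j(x\wedge y)\mid1\le j\le m\},
  \qquad\varphi:=\forall x{:}t.\,x .
\end{align*}
The pattern $\mathrm{one}_{jl}$ holds at $u$ iff $M_{s_l}$ is a singleton $\{v\}$ and
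$u\in f_{jl}(v)$. The pattern $\mathrm{back}_{jl}$ holds at $u$ iff $u$ has an
$f_{jl}$-argument whose only $f_{lj}$-argument is $u$.

Suppose a model of $\Gamma$ has $|M_t|>1$. Then every $\kappa_j$ is total. Totality
of $\mathrm{back}_{jl}$ gives an injection from $M_{s_j}$ to $M_{s_l}$, so these
carriers all have the same size. Some $\mathrm{one}_{jl}$ holds somewhere, so they
are all singletons. But then $\mathrm{back}_{jl}$ implies $\mathrm{one}_{jl}$ for
every $l$, contradicting $\kappa_j$. Hence $\Gamma\vDash\varphi$.

For $1\le i\le m$, define $M^i$ as follows. It has a point $c_j$ of each sort $s_j$,
one further point $d$ of sort $s_i$, and two points of sort $t$. We set
$f_{jl}(c_l)=\{c_j\}$ and make all other values of symbols empty. The model $N^i$ is
the same, except that its sort $t$ has one point $z$, and $g_i(z)=\{d\}$. In both
models $\kappa_j$ holds at $c_j$, because $\mathrm{one}_{jl}$ holds there exactly for
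$l\ne i$. In particular, $N^i$ is a model of $\Gamma$. Make all points of these models
good except the points $d$ of the $M^i$. Then $\Gamma\subseteq T$ and
$\varphi\notin T$.

Consider a sound inference with at most $m-1$ premises, all in $T$. Some $s_l$ is not
the sort of a premise, so the premises are total in $M^l$ and in every $N^i$. These
models realize every good type. Indeed, by Lemma~\ref{lem:local}, $c_j$ has the same
type in $M^i$ as in $N^i$, and the points of sort $t$ have the same type in $M^i$ as
in $M^l$. By Lemma~\ref{lem:good}, the conclusion lies in $T$.
\end{proof}

For (ii), and again below, we use a \emph{chain} of length $m$. Take sorts
$s_1,\ldots,s_m$, not necessarily distinct, symbols $\Diamond_j:s_1\to s_j$, and
nominals $v_j$ of sort $s_j$. Take also a constant $c$ and nominals $e_0,\ldots,e_m$
of sort $s_1$. Let $\Gamma$ consist of the patterns
\[
  v_j\to\bigl(\Diamond_j(e_{j-1}\wedge c)\wedge\Diamond_j(e_j\wedge c)\bigr)\vee
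        \bigl(\Diamond_j(e_{j-1}\wedge\neg c)\wedge\Diamond_j(e_j\wedge\neg c)\bigr)
  \qquad(1\le j\le m),
\]
and put $\varphi:=\neg(\Diamond_1(e_0\wedge c)\wedge\Diamond_1(e_m\wedge\neg c))$.
Call membership in $c$ the \emph{colour} of a point. The theory forces all $e_j$ to
have the same colour, so $\Gamma\vDash\varphi$.

For each colouring of $e_0,\ldots,e_m$, form a model with distinct points $e_j$ and
$v_j$, and with two further points of sort $s_1$. One of these, $w$, has
$\Diamond_1$-arguments $e_0$ and $e_m$. The other is isolated and interprets any
remaining nominals. The point $v_j$ has $\Diamond_j$-arguments $e_{j-1}$ and $e_j$.
The constant $c$ holds only at the $e_j$ prescribed by the colouring, and nothing
else is related. Make every point good except those $v_j$ whose two arguments differ
in colour. Then $\Gamma\subseteq T$, while $\varphi\notin T$ because of $w$. A
constant colouring satisfies $\Gamma$. By Lemma~\ref{lem:local}, the type of each
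point depends only on the colours of the points $e_j$ in its cone.

\begin{proof}[Proof of Theorem~\ref{thm:premises}\textup{(ii)}]
Use a chain of length $n$ with distinct sorts. A sound inference with at most $n-1$
premises in $T$ omits some sort $s_l$. Consider the colourings that are constant on
$e_0,\ldots,e_{l-1}$ and constant on $e_l,\ldots,e_n$. In their models only $v_l$ can
fail to be good, so the premises are total. These models realize every type of $w$,
and the constant colourings realize all other good types. Apply
Lemma~\ref{lem:good}.
\end{proof}

\subsection*{The width of schemes}
For a fixed number of sorts, Theorem~\ref{thm:premises} leaves open whether finitely
many rules of the usual kind could replace (Relay). We now rule this out.

\begin{definition}[schemes]\label{def:scheme}
A \emph{scheme} is an inference that may contain sorted metavariables
$A(a_1,\ldots,a_l)$, whose arguments are names. Its \emph{width} is the number of
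distinct names it displays. An \emph{instance} is obtained by choosing a pattern
$\theta_A(y_1,\ldots,y_l)$ for each $A$, and replacing $A(\bar a)$ by
$\theta_A[\bar a/\bar y]$. The other free variables of $\theta_A$ are
\emph{parameters}. There may be any number of them, but they must differ from the
displayed variables. A scheme is \emph{sound} if all its instances are.
\end{definition}

An ordinary rule has metavariables for patterns, application contexts, variables and
nominals, and may use substitution and conditions of the form ``$x$ is not free in
$\psi$''. Such a rule is a set of schemes of bounded width. To see this, expand its
contexts, and give each pattern metavariable as arguments the displayed variables
that may occur free in it. The rules of $\PP$ are of this kind.

\begin{theorem}\label{thm:width}
For every $q$, the system $\PP$ extended by all sound schemes of width at most $q$ is
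globally incomplete in each of the following settings:
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item $\HA$;
\item the nominal-free signature with sorts $t,s$, symbols $\Diamond,r:t\to t$ and
  $f:t\to s$, and infinitely many constants of each sort.
\end{enumerate}
In particular, neither has a sound and globally complete Hilbert calculus with
finitely many ordinary axioms and rules.
\end{theorem}

\begin{proof}[Proof of \textup{(i)}]
Use a chain of length $m=q+2$, with one sort and $\Diamond_j=\Diamond$. Consider an
instance of a sound scheme of width at most $q$, with premises in $T$. Some $e_l$
with $0<l<m$ is not displayed. Replacing it throughout by a fresh constant $d$ gives
another instance of the same scheme.

Cut the chain at $e_l$. That is, replace this point by two points, one an argument of
$v_l$ and the other an argument of $v_{l+1}$, and let $d$ hold exactly at these two.
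The nominal $e_l$ no longer occurs and may be interpreted arbitrarily. Give each half
of the chain a constant colour. When $d$ is read as $e_l$, every cone of the resulting
model is isomorphic to the cone of a good point. Conversely, every good cone appears
for some choice of the two colours. None of these cones is the whole carrier.

By Lemma~\ref{lem:local}, the new premises are total in all the cut models. Hence so
is the new conclusion. By the same lemma, the original conclusion lies in $T$.
\end{proof}

\begin{proof}[Proof of \textup{(ii)}]
Put $m:=q+1$. A \emph{$k$-star} consists of a centre and $k$ leaves, each leaf having
the centre as its only $\Diamond$-argument. For $g\in\{r,f\}$, put
\[
  \mathrm{Star}_g:=\exists y\exists x_0\cdots\exists x_m.\,
  \bigwedge_{j\le m}g\Bigl(x_j\wedge\bigwedge_{l<j}\neg x_l\wedge\Diamond y\Bigr).
\]
This holds at a point iff it has $m+1$ distinct $g$-arguments with a common
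$\Diamond$-argument. Let $\Gamma:=\{\mathrm{Star}_f\}$ and
$\varphi:=(\forall x.\,r(x))\to\mathrm{Star}_r$. Since the sort $s$ is nonempty,
$\Gamma\vDash\varphi$.

Let $M_t$ consist of infinitely many disjoint $m$-stars and a point $e$ that has every
point of $M_t$ as an $r$-argument. Let $M_s=\{v\}$, and let $f$ and all constants be
empty. Obtain $M'$ by adding one $(m+1)$-star and making its leaves the $f$-arguments
of $v$. Make good all points of $M'$ and all points of $M$ of sort $t$. Then
$\Gamma\subseteq T$, and $\varphi\notin T$ because it fails at $e$ in $M$.

Consider an instance of a sound scheme of width at most $q$, with premises in $T$. Its
conclusion is total in $M'$. If the conclusion is not in $T$, it therefore has sort $t$
and fails in $M$ under some $\rho$. We shall build an unsound instance of the same
scheme. Note that a pattern of sort $t$ has no subpattern of sort $s$.

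\emph{Removing the parameters.} Choose a star of $M$ that contains no value $\rho(z)$
of a parameter $z$. Obtain $M^+$ from $M$ by making its leaves the $f$-arguments of
$v$. Replace each parameter $z$ by a fresh constant, interpreted as $\{\rho(z)\}$ in
both $M^+$ and $M'$. In the resulting instance, all premises are total in $M'$, the
premises of sort $t$ are total in $M^+$, and the conclusion fails in $M^+$.

\emph{Simplifying the metavariables.} In each of $M'$ and $M^+$, call the star seen by
$v$ the \emph{chosen} star. No constant holds on it. The \emph{diagram} of a tuple of
variables records which of them denote its centre, which denote its leaves, and which
of those leaves are equal. At $v$, each diagram is expressed by a Boolean combination
of patterns $f(\Diamond y)$ and $f(y\wedge y')$.

Let $A$ be a metavariable of sort $s$. Apply Lemma~\ref{lem:local} to the permutations
of the leaves in the cone of $v$. It shows that the truth of $\theta_A(\bar y)$ at $v$
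in $M'$ depends only on the diagram of $\bar y$. So $\theta_A$ is equivalent in $M'$ to
such a Boolean combination, and we replace it by that combination. Doing this for every
$A$ of sort $s$ leaves the patterns of sort $t$ unchanged and keeps all premises total
in $M'$.

\emph{Comparing the models.} Let $\chi$ be a subexpression of the scheme of sort $s$. We
claim that its new instance has the same truth value at $v$ in $M'$ and in $M^+$, under
any two valuations that give the displayed variables the same diagram. Use induction on
$\chi$. Metavariables have just been dealt with, and variables, constants and Boolean
connectives are immediate. For a quantifier, a new value on either side can be matched
on the other, because both chosen stars have more than $q$ leaves and both models have
points outside them. For $\chi=f(\chi')$, each leaf on either side can be matched with a
leaf on the other that is the value of the same displayed variables, possibly none.
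Lemma~\ref{lem:local}, applied to the two-point cones of these leaves, shows that the
instance of $\chi'$ holds at both or at neither.

Thus the premises of sort $s$ are also total in $M^+$, while the conclusion is not. This
contradicts the soundness of the scheme.
\end{proof}

%% ================================================================
\section{Adding fixpoints: the exact complexity}\label{sec:mu}

Matching $\mu$-logic \cite{CR19} adds set variables and least fixpoints
$\mu X.\,\psi$, where $X$ occurs positively in $\psi$. Fix a finite one-sorted
signature without nominals. If it has a symbol $\sigma$ of positive arity, put
$\Diamond\psi:=\sigma(\psi,\top,\ldots,\top)$ and $\Box\psi:=\neg\Diamond\neg\psi$.

\begin{theorem}\label{thm:mu}
If all symbols are constants, validity in matching $\mu$-logic is decidable. Otherwise
it is $\Pi^1_2$-complete. It is then $\Pi^1_2$-hard for patterns whose only fixpoint is
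one occurrence of $\mu X.\,\Box X$, and $\Pi^1_1$-hard for patterns whose only fixpoint
is one occurrence of $\mu X.\,(\Box\bot\vee\Diamond X)$.
\end{theorem}

Both fixpoints are aconjunctive in the sense of \cite{Kozen83}, and the second is plain
reachability. So neither the aconjunctive fragment, nor one unary symbol, nor the
applicative signature admits an effective sound and weakly complete calculus.

The reduction lets one point see an entire first-order structure, as in the spy-point
method of \cite{BS95}. It uses two standard consequences of reflection and absoluteness
\cite[Chs.~12 and~25]{Jech03}. For every $\Sigma^1_2$ formula $\chi(e)$ there is a
finite fragment $Z$ of ZFC, including extensionality, such that for each natural number
$e$, $\chi(e)$ is true iff it holds in some well-founded model of $Z$. For a
$\Sigma^1_1$ formula the same holds with $\omega$-models in place of well-founded models.
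In both statements $Z$ may be enlarged by finitely many axioms.

\begin{proof}
If all symbols are constants, induction shows that truth at $u$ depends only on which
constants, variables and set variables hold at $u$, and on whether there is another
point. For a fixpoint, apply this to its approximation stages. Models with at most two
points therefore suffice, and validity is decidable.

The upper bound in general is the usual one for least fixpoints. They are computed by
iteration along the ordinals, so denotations are absolute for transitive models of a
suitable finite fragment of ZFC. By reflection, the L\"owenheim--Skolem theorem and the
Mostowski collapse, a pattern has a countermodel iff some countable transitive model of
that fragment contains one. This is a $\Sigma^1_2$ condition.

For hardness, write $uRv$ if the first coordinate of $\sigma$ leads from $u$ to $v$.
Every binary relation arises in this way. For a point $w$, let $D:=\{v\mid wRv\}$, and
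interpret $x\in y$ on $D$ as $yRx$. Translate formulas of set theory by
\[
  (x\in y)^*:=\Diamond(y\wedge\Diamond x),\qquad
  (x=y)^*:=\Diamond(x\wedge y),\qquad
  (\exists x.\,\theta)^*:=\exists x.\,(\Diamond x\wedge\theta^*),
\]
commuting with the Boolean connectives. For valuations into $D$, the pattern $\theta^*$
holds at $w$ iff $\theta$ is true in $(D,\in)$. The pattern
$\mathrm{Cl}:=\Diamond\top\wedge\forall x.\,(\Diamond\Diamond x\to\Diamond x)$ holds at
$w$ iff $D$ is nonempty and closed under $R$. Every nonempty structure with a binary
relation occurs as such a $D$, by adjoining a new point $w$.

The fixpoint $\mu X.\,\Box X$ holds at $w$ iff no infinite $R$-path starts there. Given
$\mathrm{Cl}$, this says that $(D,\in)$ is well founded. Take $\chi$ to be
$\Sigma^1_2$-complete. Then
\[
  \neg\bigl(\mathrm{Cl}\wedge(\textstyle\bigwedge Z\wedge\chi(e))^*\wedge\mu X.\,\Box X\bigr)
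\]
is valid iff $\chi(e)$ is false, and it is computable from $e$.

For the last claim, take $\chi$ to be $\Sigma^1_1$-complete. Let $\zeta(x)$ say that $x$
is one of the Zermelo numerals $z_0=\varnothing$, $z_{k+1}=\{z_k\}$, and let $Z$ prove
that this recursion defines an injective function on $\omega$. In a model of $Z$, the
unique descending membership chain from $z_k$ terminates iff $k$ is standard. Given
$\mathrm{Cl}$ and $Z$, the pattern
\[
  \forall x.\,\Bigl(\Diamond x\wedge\zeta(x)^*\to
  \Diamond\bigl(x\wedge\mu X.\,(\Box\bot\vee\Diamond X)\bigr)\Bigr)
\]
therefore holds at $w$ iff $D$ is an $\omega$-model. Use it in place of
$\mu X.\,\Box X$.
\end{proof}

%% ================================================================
\section{Conclusions and open problems}\label{sec:conclusions}

\subsection*{Relation to the one-sorted theorem}
Global consequence in basic matching logic has a Hilbert calculus for every signature.
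The one-sorted, nominal-free case is distinguished by needing no additional rule. For
two sorts, or one sort with nominals, a single premise still suffices, but in general
its width cannot be bounded. Corollary~\ref{cor:hybrid} supplies the calculus requested
in Open Problem~1 of \cite{CR26}. Theorem~\ref{thm:boundary} settles Problem~2 at the
level of signatures, and Remark~\ref{rem:candidate} disposes of the condition proposed
there for individual pairs $(\Gamma,\varphi)$. Theorem~\ref{thm:mu} answers Problem~5.

The lower bounds concern calculi whose lines are patterns of the given signature and
whose rules do not depend on $\Gamma$. They do not apply to labelled calculi, or to
calculi that introduce definedness as an auxiliary symbol.

\subsection*{Open problems}
\begin{enumerate}[leftmargin=1.9em,itemsep=.3em]
\item \emph{Individual signatures.} The numbers $n-1$ and $n$ are optimal over all
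  signatures with $n$ sorts. We have not determined the least number of premises for
  each signature, or which signatures admit schemes of bounded width.
\item \emph{Finitely many nominals.} The proof of Theorem~\ref{thm:width}(i) uses more
  nominals as $q$ grows. How few nominals are enough to exclude schemes of bounded width
  for one sort?
\item \emph{Length of derivations.} Theorem~\ref{thm:main} rests on compactness and gives
  no bound on the size of the instance of (Relay). How much shorter can derivations
  become when definedness is available as an auxiliary symbol?
\end{enumerate}

\end{document}
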